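\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{propose}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathsf{EHM}}
\newcommand{\tM}{{}^t\mathcal{M}_1}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
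\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Nori $1$-motives and the homology of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayoub and Barbieri-Viale proved that, over any subfield of $\C$, Nori $1$-motives with integral coefficients form a category equivalent to that of $1$-motives with torsion. We give a short proof which uses no triangulated category of motives. Firstly, we show that a subgroup of the relative homology of a curve which is compatible with the Hodge and Galois structures is the image of a correspondence from another curve. Secondly, we show that an effective Nori motive with the Hodge types of a $1$-motive can be moved by boundary maps, one degree at a time, into the homology of a curve.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

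Let $k$ be a subfield of $\C$. The singular homology groups of pairs of $k$-varieties lift to objects $\tH_i(X,Y)$ of Nori's abelian category $\M$ of effective homological motives (see \cite{NN}, \cite{LV} and \cite{HMS}). Those with $i\leq 1$ generate, under sub-quotients and extensions, the category $\M_1$ of Nori $1$-motives. The main theorem of Ayoub and Barbieri-Viale \cite[Theorem 6.1]{ABV} says that a natural functor $\nu_1$ from the category $\tM$ of $1$-motives with torsion to $\M_1$ is an equivalence. We prove this again, for the same functor, over any $k$ and with integral coefficients (see Theorem \ref{main}).

The proof in \cite{ABV} has two halves. The first identifies $\tM$ with the universal category of a diagram of curves, through a long d\'evissage of morphisms of $1$-motives up to isogeny, and then compares $\tM$ with mixed realizations. The second shows that $1$-motives are stable under extensions in $\M$. It uses Voevodsky's motives, Nori's functor from these to $\mathbf{D}^b(\M)$, the Voevodsky--Orgogozo embedding of $1$-motives, and the derived Albanese functor together with its compatibility with Hodge theory. The return to integral coefficients is a further argument, which invokes Nori's theorem that torsion motives are Artin motives. We know of no other proof; later work quotes the theorem, as in \cite{An}, or extends its first half, as in \cite{IY}.

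We keep the two halves and replace both arguments. The first half (see Theorem \ref{curves} and Proposition \ref{embed}) comes down to two elementary facts: any two points of an irreducible variety lie on an irreducible curve, and sections of a sufficiently ample line bundle extend from a closed subscheme. For the second half (see Theorem \ref{level}), consider the exact sequence
$$\tH_n(X)\to\tH_n(X,Y)\to\tH_{n-1}(Y)$$
with $X$ smooth. If $n\geq 3$, the left term has weights $\leq -3$, so a sub-quotient of the middle term with the Hodge types of a $1$-motive survives, up to torsion, in the right term. If $n=2$, the only obstruction comes from divisor classes, and these vanish on a torus bundle over $X$. A finite cover of $X$ takes care of torsion in the same step. By induction one arrives at $n=1$. Apart from classical facts on $1$-motives, Hodge theory and \'etale cohomology, the inputs are resolution of singularities and the Basic Lemma of Beilinson and Nori. Both are already needed for the tools used in \cite{ABV}.

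Several ideas are borrowed. The diagram of curves and the statement of Theorem \ref{curves} are from \cite[\S 5]{ABV}, and the rational form of Theorem \ref{level} is \cite[Theorem 8.9]{ABV}. The passage from line bundles to finite correspondences is the relative Picard method of Suslin and Voevodsky (see \cite[Lecture 7]{MVW}). It is used, followed by a splitting cover, in \cite[Lemma 5.16]{ABV}; correspondences of marked curves also appear in \cite{SOW}. What removes the d\'evissage here is that the correspondence is prescribed over the marked points. N\'eron--Severi classes are also disposed of in \cite[Proposition 8.8]{ABV}, by localization. The reduction to affine pairs follows Nori, with a variant of Jouanolou's trick. Finally, for torsion motives Theorem \ref{level} follows from Nori's theorem mentioned above (see \cite{NN} and \cite[Theorem 2.1.2]{RT}). We do not use that theorem, but we claim no novelty for killing torsion classes on finite covers (see \cite{Bh}). No result of \cite{ABV} enters the proofs below.

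\subsection*{\it Notation and Conventions}
We write $\kb$ for the algebraic closure of $k$ in $\C$. A \emph{variety} is a reduced separated scheme of finite type, over $k$ unless another field is named. A \emph{pair} $(X,Y)$ is a variety with a closed subvariety, and $H_i(X,Y)$ is the integral singular homology of $(X(\C),Y(\C))$. An empty $Y$ is omitted from the notation. A \emph{marked curve} is a pair $(C,Z)$ in which $C$ is a smooth affine curve, possibly disconnected, and $Z$ is finite. We say that a mixed Hodge structure has \emph{level $\leq 1$} if its Hodge types are among
$$(0,0),\quad(-1,0),\quad(0,-1),\quad(-1,-1).$$
This puts no condition on its torsion.

\section{Nori's categories}

This section fixes the categories to be compared and gives the formal criterion used to compare them.

\subsection{Diagram categories}\label{diagram}
Let $H$ be a representation of a diagram in finitely generated abelian groups. Nori's category $\cC(H)$ is the $2$-colimit, over the finite sub-diagrams $E$, of the categories of finitely generated $\End(H|_E)$-modules. It is universal among abelian categories equipped with a lift of $H$ along a faithful exact functor to finitely generated abelian groups \cite[Theorem 41]{LV}. We use the same letter for an object and its underlying group. The construction has two immediate consequences.
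\begin{enumerate}
\item[(i)] Every object is a sub-quotient of a finite direct sum of objects attached to vertices. Indeed, evaluation on generators of the groups $H(e)$, $e\in E$, embeds the left module $\End(H|_E)$ in such a sum.
\item[(ii)] Let $h:N\to N'$ be a homomorphism between the groups underlying two objects. If $i\circ h$ is a morphism of $\cC(H)$ for some monomorphism $i$, then so is $h$. The same holds if $N'$ is torsion-free and $h\circ p$ is a morphism for some morphism $p$ with finite cokernel. Indeed, in both cases $ah-ha=0$ for all $a\in\End(H|_E)$ once $E$ is large.
\end{enumerate}

\subsection{Pairs and curves}
The category $\M$ is attached to the representation $(X,Y,i)\mapsto H_i(X,Y)$ of the diagram whose arrows are the morphisms of pairs and the boundaries $(X,Y,i)\to(Y,Y',i-1)$. The object attached to $(X,Y,i)$ is $\tH_i(X,Y)$. The smallest full subcategory which contains these objects for $i\leq 1$ and is stable under sub-quotients and extensions is $\M_1$.

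As in \cite{ABV}, we write $\M_1''$ for the category attached to the full sub-diagram on the vertices $(C,Z,1)$, with $(C,Z)$ a marked curve, and $\tH''_1(C,Z)$ for the corresponding objects. There is a faithful exact functor
$$\Psi:\M_1''\to\M,\qquad \Psi(\tH''_1(C,Z))=\tH_1(C,Z).$$
In both categories, disjoint unions give direct sums. In particular, every object of $\M_1''$ is a sub-quotient of a single $\tH''_1(C,Z)$.

\subsection{Admissible subgroups}\label{admissible}
Hodge theory, the comparison with \'etale homology and the universal property give, functorially in $N\in\M$, a mixed Hodge structure on $N$ and an action of $\Gal(\kb/k)$ on $N/rN$ for each $r\geq1$. Given any finitely generated group $N$ with such structures, we call a subgroup $K\subset N$ \emph{admissible} if $K\otimes\Q$ is a mixed Hodge substructure and the image of $K$ in every $N/rN$ is Galois stable. A sub-motive of a Nori motive is admissible.

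\begin{lemma}\label{criterion}
Let $F:\cC\to\cE$ be a faithful exact functor between abelian categories. Let $\cP$ be a class of objects of $\cC$ such that every object of $\cC$ is a sub-quotient of one of them. Suppose that:
\begin{enumerate}
\item[(a)] every object of $\cE$ is a sub-quotient of $F(P)$ for some $P\in\cP$;
\item[(b)] for $P\in\cP$, every sub-object of $F(P)$ comes from a sub-object of $P$.
\end{enumerate}
Then $F$ is an equivalence.
\end{lemma}

\begin{proof}
This is the usual graph argument. The functor $F$ reflects isomorphisms and inclusions between sub-objects. Hence (b) passes to sub-quotients of $P$, so it holds for all objects of $\cC$. With (a), it gives essential surjectivity. The graph of a morphism $h:F(N)\to F(N')$ comes from a sub-object $\Gamma\subset N\oplus N'$. The projection $\Gamma\to N$ is invertible, and $N\simeq\Gamma\to N'$ lifts $h$.
\end{proof}

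\section{Deligne $1$-motives and marked curves}

Here we identify $\M''_1$ with $\tM$. The point is that every admissible subgroup of $H_1(C,Z)$ is a sub-object in $\M''_1$.

\subsection{$1$-motives with torsion}\label{onemot}
We use the following facts from \cite[\S 10.1]{D3} and \cite[\S 1]{BRS}. An object of $\tM$ is a complex $M=[u:L\to G]$ of commutative $k$-group schemes, with $G$ semi-abelian and $L$ \'etale with $L(\kb)$ finitely generated. A morphism is represented by a morphism of complexes, after the source is replaced by a quasi-isomorphic complex. The category is abelian, and the functor
$$T_\Z(M)=\{(\lambda,v)\in L(\kb)\times\Lie G_\C\mid u(\lambda)=\exp(v)\}$$
is faithful and exact. The elements with $\lambda=0$ form the subgroup $H_1(G)$. The group $T_\Z(M)$ carries a mixed Hodge structure. For $k=\C$, this gives an equivalence between $\tM$ and the graded-polarizable mixed Hodge structures of level $\leq1$ \cite[Proposition 1.5]{BRS}. The Galois group acts on $T_\Z(M)/r$ through the isomorphism
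$$T_\Z(M)/r\simeq
\frac{\{(\lambda,x)\in L(\kb)\times G(\kb)\mid u(\lambda)=rx\}}{\{(r\lambda,u(\lambda))\mid\lambda\in L(\kb)\}}$$
given by $(\lambda,v)\mapsto(\lambda,\exp(v/r))$. These structures are functorial, so a sub-object of $M$ defines an admissible subgroup of $T_\Z(M)$.

\subsection{The $1$-motive of a marked curve}\label{jacobian}
Let $(C,Z)$ be a marked curve, $\Cb$ the smooth compactification of $C$, and $\Sigma=\Cb\smallsetminus C$ with its reduced structure. Since $\Sigma$ meets every component of $\Cb$, line bundles on $\Cb$ with a trivialization along $\Sigma$ have no automorphisms, and the functor of families of such objects is representable \cite[\S 8.1]{BLR}. Its identity component is the generalized Jacobian $J(C)$. This is the semi-abelian Albanese variety of $C$: a morphism $g$ from $C$ to a semi-abelian variety induces a homomorphism on $J(C)$ sending $[x]-[y]$ to $g(x)-g(y)$, for $x,y$ in the same geometric component \cite[Chapter V]{Se}.

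Let $\Div^0_Z(C)$ be the lattice of divisors supported on $Z$ and of degree zero on each geometric component, and put
$$A(C,Z)=[\Div^0_Z(C)\to J(C)].$$
The Abel--Jacobi map $\gamma\mapsto(\partial\gamma,\int_\gamma)$ is a functorial isomorphism
\begin{equation}\label{AJ}
H_1(C,Z)\simeq T_\Z(A(C,Z))
\end{equation}
which respects the Hodge structures and the Galois actions (see \cite[\S 10.3]{D3} and, for the homological form, \cite{BS}). The universal property therefore gives a faithful exact functor
$$\Phi:\M''_1\to\tM,\qquad\Phi(\tH''_1(C,Z))=A(C,Z),$$
compatible with underlying groups.

\begin{thm}\label{curves}
$\Phi$ is an equivalence.
\end{thm}

The proof is given in \ref{proof-curves}, after two propositions.

\subsection{Maps from curves to $1$-motives}\label{maps}
Let $(D,S)$ be a marked curve and $M=[u:L\to G]$. A \emph{map} $g:(D,S)\to M$ consists of $k$-morphisms $g:D\to G$ and $\widetilde g:S\to L$ with $u\circ\widetilde g=g|_S$. By the Albanese property it induces a morphism $A(D,S)\to M$, and hence a homomorphism
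$$g_*:H_1(D,S)\to T_\Z(M).$$
This sends a loop to the class of its image in $H_1(G)$. It sends a path $\gamma$ from $s_0\in S(\C)$ to $s_1\in S(\C)$ to $(\widetilde g(s_1)-\widetilde g(s_0),v)$, where $v$ is the difference between the end points of a lift of $g\circ\gamma$ to $\Lie G_\C$.

\begin{propose}\label{sweep}
Every admissible subgroup $K\subset T_\Z(M)$ is the image of $g_*$ for some map $g:(D,S)\to M$.
\end{propose}

\begin{proof}
Let $K'$ be the sum of those images which are contained in $K$. It is a finite sum, so it is itself an image, by taking a disjoint union of curves. We show that $K'=K$.

By \ref{onemot}, the inclusion of mixed Hodge structures $K\subset T_\Z(M)$ comes from a morphism of complexes $[L_1\to G_1]\to M_\C$ over $\C$. Let $G'\subset G_\C$ be the image of $G_1$. Then $v\in\Lie G'$ for all $(\lambda,v)\in K$. Since $H_1(G_1)\to H_1(G')$ has finite cokernel, $m_0H_1(G')\subset K$ for some $m_0\geq1$. The group $G'$ is defined over $\kb$, being the Zariski closure of its torsion points.

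Fix $\xi=(\lambda,v)\in K$ and a positive multiple $m$ of $m_0$. The point $x=\exp(v/m)$ of $G'$ is defined over $\kb$, because $mx=u(\lambda)$. Choose an irreducible curve over $\kb$ in $G'\times\Aff^1$ through $(0,0)$ and $(x,1)$ \cite[\S 6]{Mu}. Its normalization $D_0$ is affine, as it has a non-constant regular function. It has two distinct points $s_0,s_1$ and a morphism $h:D_0\to G'$ with $h(s_0)=0$ and $h(s_1)=x$. Define a map $(D_0,\{s_0,s_1\})\to M_{\kb}$ by
$$g=mh,\qquad\widetilde g(s_0)=0,\qquad\widetilde g(s_1)=\lambda.$$
By \ref{maps}, it sends loops into $mH_1(G')$, and a path from $s_0$ to $s_1$ into $\xi+mH_1(G')$. So its image in $T_\Z(M)$ is contained in $K$ and meets $\xi+mH_1(G')$.

These data have a model over a finite extension $l\subset\kb$ of $k$. Regarding the model as a marked curve over $k$, we get a map $g:(D,S)\to M$. The group $H_1(D,S)$ is a direct sum indexed by the $k$-embeddings $l\to\kb$, and one summand is $H_1(D_0,\{s_0,s_1\})$. Modulo any $r\geq 1$, the Galois group permutes the summands transitively, commutes with $g_*$ and preserves the image of $K$. Hence the image of $g_*$ lies in $\bigcap_r(K+rT_\Z(M))=K$.

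Thus $\xi\in K'+mH_1(G')\subset K'+(m/m_0)K$. As $\xi$ and $m$ are arbitrary, the finitely generated group $K/K'$ is divisible, so it is zero.
\end{proof}

\begin{propose}\label{corr}
Let $(C,Z)$ and $(D,S)$ be marked curves, and let $g:(D,S)\to A(C,Z)$ be a map. Then $g_*:H_1(D,S)\to H_1(C,Z)$ is a morphism in $\M''_1$.
\end{propose}

\begin{proof}
We may assume that $D$ is connected. Enlarging $Z$ induces a monomorphism on $\tH''_1$, so by \ref{diagram}(ii) we may also assume that $Z$ meets every component of $C$. Then $Z$ is an ample divisor on $\Cb$.

\smallskip\noindent
\emph{Step 1: a divisor representing $g$.}
The morphism $g:D\to J(C)$ gives a line bundle $\cL$ on $\Cb\times D$ with a nowhere vanishing section $\alpha$ on $\Sigma\times D$. The lift $\widetilde g$ is a divisor on $\Cb\times S$ supported on $Z\times S$. The compatibility of $g$ and $\widetilde g$ says that this is the divisor of a rational section $\beta$ of $\cL|_{\Cb\times S}$ which agrees with $\alpha$ on $\Sigma\times S$.

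Put $\cL_r=\cL(r(Z\times D))$. For large $r$, the section $\beta$ is regular as a section of $\cL_r$. Hence $\alpha$ and $\beta$ glue to a section of $\cL_r$ on the normal crossing divisor
$$\Delta=(\Sigma\times D)\cup(\Cb\times S).$$
Since $D$ is affine, Serre's vanishing theorem gives $H^1(\Cb\times D,\cL_r(-\Delta))=0$ for large $r$. So this section extends to $\Cb\times D$. The zero divisor $\Gamma$ of the extension is disjoint from $\Sigma\times D$. It is therefore proper and affine, hence finite, over $D$. By construction, for $x\in D(\kb)$ the divisor $\Gamma_x-rZ$ has class $g(x)$ in $J(C)$, and for $x\in S(\kb)$ it is equal to $\widetilde g(x)$.

\smallskip\noindent
\emph{Step 2: splitting the divisor.}
Let $p:D'\to D$ be the normalization of $D$ in a finite extension of $k(D)$ which splits the generic fibres of $\Gamma$ and $Z\times D$. Put $S'=p^{-1}(S)$. The components of the inverse images of $\Gamma$ and $Z\times D$ in $C\times D'$ are graphs of morphisms $f_i:D'\to C$. We have $f_i(S')\subset Z$, since the fibres of $\Gamma$ over $S$ are supported on $Z$.

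Let $n_i$ be the multiplicity of the graph of $f_i$ in the pull-back of $\Gamma-r(Z\times D)$. By Step 1, both $g\circ p$ and $\widetilde g\circ p|_{S'}$ are given by $x\mapsto\sum n_i[f_i(x)]$. So the morphism $A(D',S')\to A(C,Z)$ which they induce is $\sum n_iA(f_i)$, and
$$g_*\circ p_*=\sum n_if_{i*}.$$
The right hand side is a morphism in $\M''_1$. The cokernel of $p_*:H_1(D',S')\to H_1(D,S)$ is finite, because $J(D')\to J(D)$ and $\Div^0_{S'}(D')\to\Div^0_S(D)$ are surjective. As $H_1(C,Z)$ is torsion-free, \ref{diagram}(ii) applies.
\end{proof}

\begin{cor}\label{sub}
For a marked curve $(C,Z)$, every admissible subgroup of $H_1(C,Z)$ underlies a sub-object of $\tH''_1(C,Z)$.
\end{cor}

\begin{proof}
By \eqref{AJ} and Proposition \ref{sweep}, it is the image of some $g_*$. This is a morphism in $\M''_1$ by Proposition \ref{corr}.
\end{proof}

\subsection{Proof of Theorem \ref{curves}}\label{proof-curves}
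Apply Lemma \ref{criterion} to $\Phi$ and the objects $\tH''_1(C,Z)$. Proposition \ref{sweep} with $K=T_\Z(M)$ shows that every $M$ is a quotient of some $A(D,S)$, which gives (a). A sub-object of $A(C,Z)$ is determined by its underlying subgroup, and this subgroup is admissible. So Corollary \ref{sub} gives (b). \hfill$\square$

\section{The comparison functor}

Let $\cA\subset\M$ be the full subcategory of sub-quotients of the motives $\tH_1(C,Z)$ of marked curves. It is stable under sub-quotients and finite direct sums, hence abelian. It is contained in $\M_1$ and contains the image of $\Psi$. By Theorem \ref{curves} we can form
$$\nu_1=\Psi\circ\Phi^{-1}:\tM\to\M_1,$$
and this is the functor of \cite[\S 6]{ABV}.

\begin{thm}[Ayoub--Barbieri-Viale]\label{main}
For every subfield $k\subset\C$, the categories $\tM$ and $\M_1$ are equivalent through $\nu_1$.
\end{thm}

The next proposition reduces this to the equality $\cA=\M_1$, which is proved in Corollary \ref{end}.

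\begin{propose}\label{embed}
$\Psi$ is an equivalence from $\M''_1$ to $\cA$.
\end{propose}

\begin{proof}
Apply Lemma \ref{criterion} again. Condition (a) is the definition of $\cA$. Condition (b) follows from Corollary \ref{sub}, since sub-motives are admissible and are determined by their underlying subgroups.
\end{proof}

\section{Reduction to affine pairs}

We now show that, in degree $n$, it suffices to consider pairs of the following kind.

\begin{defn}
Let $n\geq1$. A pair $(X,Y)$ is an \emph{$n$-pair} if $X$ is affine, $\dim X\leq n$ and $\dim Y<n$.
\end{defn}

\subsection{Three classical facts}\label{facts}
A sheaf of abelian groups $\cF$ on $X(\C)$ is \emph{weakly constructible} if it is locally constant along a finite partition of $X$ into locally closed $k$-subvarieties. Its stalks need not be finitely generated. For $Z\subset X$ closed, with open complement $j$, put $H^i(X,Z;\cF)=H^i(X(\C),j_!j^*\cF)$. Note that
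\begin{equation}\label{dual}
H^i(X,Z;\Q/\Z)=\Hom(H_i(X,Z),\Q/\Z).
\end{equation}
\begin{enumerate}
\item[(E)] \emph{Excision.} If $f:X'\to X$ is proper and is an isomorphism over $X\smallsetminus Y$, then $H_i(X',f^{-1}(Y))\simeq H_i(X,Y)$ for all $i$.
\item[(V)] \emph{Affine vanishing.} If $X$ is affine, then $H_i(X,Y)=0$ for $i>\dim X$. Hence, for $n$-pairs $(X,Y)$ and $(X,Z)$ with $Y\subset Z$, we have $H_n(Z,Y)=0$, and $H_n(X,Y)\to H_n(X,Z)$ is injective.
\item[(B)] \emph{Basic Lemma.} Let $(X,Y)$ be an $n$-pair and $\cF$ a weakly constructible sheaf. There is an $n$-pair $(X,Z)$ with $Y\subset Z$ such that $H^i(X,Z;\cF)=0$ for $i\neq n$.
\end{enumerate}
Statement (B) is the second form of the Basic Lemma in \cite{No} (see also \cite[\S 2.5]{HMS}), applied to the extension by zero of $\cF|_{X\smallsetminus Y}$. If $\dim X<n$, one takes $Z=X$.

Our varieties need not be quasi-projective, so we use the following substitute for Jouanolou's trick.

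\begin{lemma}\label{affine}
For every variety $X$ there is a morphism $p:X'\to X$, with $X'$ affine, such that $H_*(p^{-1}(Y))\simeq H_*(Y)$ for all locally closed $Y\subset X$.
\end{lemma}

\begin{proof}
We use induction on the number of affine open sets needed to cover $X$. Write $X=U\cup V$ with $U,V$ open, where $U$ is affine and $V$ has a morphism $q:V'\to V$ as required. As $X$ is separated, $W=q^{-1}(U\cap V)$ is affine. A closed embedding $W\to\Aff^d$ gives closed embeddings of $W$ in $U\times\Aff^d$ and in $V'\times\Aff^d$. Glue these two affine varieties along $W$. The result is an affine variety $X'$ with a morphism $p:X'\to X$.

The closed cover of $p^{-1}(Y)$ by $(Y\cap U)\times\Aff^d$ and $q^{-1}(Y\cap V)\times\Aff^d$ has a Mayer--Vietoris sequence, since it can be triangulated. This sequence maps to that of the open cover of $Y$ by $Y\cap U$ and $Y\cap V$. The map is an isomorphism on the two pieces and on their intersection $q^{-1}(Y\cap U\cap V)$, and the five lemma applies.
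\end{proof}

\begin{propose}\label{npair}
For any pair $(X,Y)$ and $n\geq1$, the motive $\tH_n(X,Y)$ is a quotient of $\tH_n(X',Y')$ for some $n$-pair $(X',Y')$.
\end{propose}

\begin{proof}
By Lemma \ref{affine} we may assume that $X$ is affine, and we argue by induction on $d=\dim X$. By (E), we may discard the components of $X$ contained in $Y$, so that $Y$ is nowhere dense. If $d\leq n$ we are done. Otherwise, (B) and \eqref{dual} give a closed $Z\supset Y$ with $\dim Z<d$ and $H_n(X,Z)=0$. Then $\tH_n(Z,Y)\to\tH_n(X,Y)$ is onto, and the induction hypothesis applies to $(Z,Y)$.
\end{proof}

\begin{cor}\label{generators}
Every object of $\M$ is a sub-quotient of a single $\tH_n(X,Y)$ with $n\geq1$. For $i\leq1$, every $\tH_i(X,Y)$ belongs to $\cA$.
\end{cor}

\begin{proof}
Put $Y_0=(Y\times\Aff^1)\cup(X\times\{0\})$ and $Y_1=Y_0\cup(X\times\{1\})$. The pair $(X\times\Aff^1,Y_0)$ has zero homology, so the boundary map and (E) give
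$$\tH_{i+1}(X\times\Aff^1,Y_1)\simeq\tH_i(Y_1,Y_0)\simeq\tH_i(X,Y).$$
Thus degrees can be raised at will. The first claim follows from \ref{diagram}(i) by taking disjoint unions.

For the second claim we may assume that $i=1$ and, by Proposition \ref{npair}, that $(X,Y)$ is a $1$-pair. By (V), we may add to $Y$ the singular and the isolated points of $X$. By (E), we may then replace $X$ by the normalization of its one-dimensional part. This gives a marked curve.
\end{proof}

\section{On Nori motives of level at most one}

In this section we characterize $\cA$ by a condition which is visibly stable under extensions.

\begin{thm}\label{level}
If the mixed Hodge structure of $N\in\M$ has level $\leq1$, then $N$ belongs to $\cA$.
\end{thm}

The proof, given in \ref{proof-level}, lowers the degree $n$ in Corollary \ref{generators}. The geometry is contained in Proposition \ref{cover}, for which we need a known lemma.

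\begin{lemma}\label{kill}
Let $X$ be a variety and $m,n\geq1$. There is a finite surjective morphism $\pi:X_1\to X$ with $\pi_*H_n(X_1)\subset mH_n(X)$.
\end{lemma}

\begin{proof}
Each class in the \'etale cohomology group $H^n(X_{\kb},\Z/m)$ vanishes on a finite surjective cover. This is a special case of \cite[Theorem 1.1]{Bh}, and it can be seen directly as follows. We may assume that $X_{\kb}$ is irreducible. Its normalization $X^+$ in an algebraic closure of its function field is a limit of finite covers. An affine \'etale $X^+$-scheme is a disjoint union of open subsets of $X^+$. So the \'etale cohomology of $\Z/m$ on $X^+$ equals its Zariski cohomology, which vanishes in positive degrees by irreducibility. The class therefore dies at a finite stage of the limit.

The cohomology group is finite, so a single cover kills all of it, and then so does each Galois conjugate of this cover. Let $X_1$ be a reduced model of the cover over a finite extension of $k$, regarded as a $k$-variety. By the comparison theorem, $\pi^*$ is zero on $H^n(X(\C),\Z/m)$. Hence every homomorphism $H_n(X)\to\Z/m$ vanishes on $\pi_*H_n(X_1)$, as required.
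\end{proof}

\begin{propose}\label{cover}
Let $(X,Y)$ be an $n$-pair with $n\geq2$, and let $m\geq1$. There are an $n$-pair $(X,Z)$ with $Y\subset Z$ and a morphism of varieties $f:P\to X$ such that:
\begin{enumerate}
\item[(a)] $H_n(P,f^{-1}(Z))\to H_n(X,Z)$ is surjective;
\item[(b)] $f_*H_n(P)\subset mH_n(X)$;
\item[(c)] the mixed Hodge structure $f_*H_n(P)\otimes\Q$ has no non-zero sub-quotient of level $\leq1$.
\end{enumerate}
\end{propose}

\begin{proof}
We first arrange (a) and (b) with a smooth variety, and then deal with (c).

\smallskip\noindent
\emph{Step 1: a smooth cover.}
Take $\pi:X_1\to X$ as in Lemma \ref{kill}. Let $X_2\to X_1$ be a projective resolution of singularities which is an isomorphism over the smooth locus. Add to $Y$ the image of the singular locus of $X_1$ and the image of one closed point of each component of $X_2$. We still have an $n$-pair.

Put $\Lambda=\Q/\Z$. As $\pi$ is finite and surjective, there is an exact sequence of weakly constructible sheaves
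$$0\to\Lambda\to\pi_*\Lambda\to\cF\to0.$$
Let $Z\supset Y$ be given by (B) for $\cF$, and let $Z_i\subset X_i$ be its inverse images. Since $H^{n-1}(X,Z;\cF)=0$, the map
$$H^n(X,Z;\Lambda)\to H^n(X,Z;\pi_*\Lambda)=H^n(X_1,Z_1;\Lambda)$$
is injective. By \eqref{dual} and (E), the map
$$H_n(X_2,Z_2)\simeq H_n(X_1,Z_1)\to H_n(X,Z)$$
is surjective. So $X_2\to X$ satisfies (a), and every morphism which factors through it satisfies (b). Moreover, $H_0(X_2,Z_2)=0$.

\smallskip\noindent
\emph{Step 2: the case $n\geq3$.}
Take $P=X_2$. As $P$ is smooth, $H_n(P)$ has weights $\leq-n\leq-3$ \cite[3.2.15]{D2}. This gives (c).

\smallskip\noindent
\emph{Step 3: the case $n=2$.}
Let $\overline{X}_2$ be a smooth projective compactification of $X_2$, and let $\NS\subset H^2(\overline{X}_2;\Q)$ be the span of the Chern classes of line bundles over $\C$. The N\'eron--Severi group does not change from $\kb$ to $\C$. So there are a finite extension $l\subset\kb$ of $k$ and line bundles $\cL_1,\dots,\cL_t$ on $\overline{X}_2\otimes_kl$ whose classes span $\NS$. Their conjugates under any $k$-embedding $\tau:l\to\kb$ also span $\NS$.

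Let $P$ be the fibre product, over $X_2\otimes_kl$, of the complements of the zero sections in the $\cL_i$, regarded as a $k$-variety. Then $P(\C)$ is a disjoint union, indexed by $\tau$, of towers of $\C^\times$-bundles over $X_2(\C)$. For a $\C^\times$-bundle $E\to X_2(\C)$ we have the Gysin sequence
$$H_2(E,E|_{Z_2})\to H_2(X_2,Z_2)\to H_0(X_2,Z_2)=0,$$
and again $H_0(E,E|_{Z_2})=0$. Repeating this along a tower, we see that (a) holds for $P$.

Let $I$ be the image of $H^2(X_2;\Q)\to H^2(P;\Q)$. It has weights $\geq2$, and $W_2I$ is the image of $H^2(\overline{X}_2;\Q)$, by \cite[3.2.15, 3.2.17]{D2} and strictness. The $\cL_i$ become trivial on $P$, so $W_2I$ is a quotient of $H^2(\overline{X}_2;\Q)/\NS$. By the Lefschetz theorem on $(1,1)$-classes and the semisimplicity of polarizable Hodge structures, $I$ has no sub-quotient $\Q(-1)$. Its dual thus has weights $\leq-2$ and no sub-quotient $\Q(1)$, so it has no non-zero sub-quotient of level $\leq1$. Since $f_*H_2(P)\otimes\Q$ is a quotient of this dual, (c) holds.
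\end{proof}

\subsection{Proof of Theorem \ref{level}}\label{proof-level}
By Corollary \ref{generators}, $N$ is a sub-quotient of some $H=\tH_n(X,Y)$ with $n\geq1$, and we are done if $n=1$. Let $n\geq2$. We show that $n$ can be replaced by $n-1$.

By Proposition \ref{npair} we may assume that $(X,Y)$ is an $n$-pair. Write $N=N'/N''$ with $N''\subset N'\subset H$, and choose $m\geq1$ which kills the torsion of $H/N''$. Then $m(H/N'')$ is torsion-free. Take $Z$ and $f:P\to X$ as in Proposition \ref{cover}, and let $B\subset H$ be the image of $\tH_n(P)$.

The image of $B\cap N'$ in $N$ has level $\leq1$, so it is finite by \ref{cover}(c). It lies in $m(H/N'')$ by \ref{cover}(b), so it is zero. Hence $N$ is a quotient of $N'/(B\cap N')$. By (V), we have
$$N'/(B\cap N')\subset H/B\subset\tH_n(X,Z)/B.$$
By \ref{cover}(a), the last motive is a quotient of
$$\Coker\{\tH_n(P)\to\tH_n(P,f^{-1}(Z))\},$$
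and the boundary map embeds this cokernel in $\tH_{n-1}(f^{-1}(Z))$. So $N$ is a sub-quotient of $\tH_{n-1}(f^{-1}(Z))$. \hfill$\square$

\begin{cor}\label{end}
Both $\cA$ and $\M_1$ consist exactly of the objects of $\M$ of level $\leq1$. In particular, Theorem \ref{main} holds.
\end{cor}

\begin{proof}
The objects of $\cA$ have level $\leq1$ by \eqref{AJ}, and the converse is Theorem \ref{level}. Hodge numbers are additive in exact sequences, so $\cA$ is stable under extensions as well as sub-quotients. By Corollary \ref{generators} it contains the generators of $\M_1$. Hence $\cA=\M_1$, and $\nu_1$ is an equivalence by Theorem \ref{curves} and Proposition \ref{embed}.
\end{proof}

\end{document}
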